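\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Off}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ac}{\mathrm{Ac}}
\newcommand{\sinit}{s_{\mathit{init}}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\pay}{\mathsf{pay}}
\newcommand{\avg}{\mathsf{mean}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\GF}{\mathbf{GF}\,}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
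\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Sig}[1]{\Sigma^{\mathsf{P}}_{#1}}
\newcommand{\Pii}[1]{\Pi^{\mathsf{P}}_{#1}}
\newcommand{\Dom}{\textup{\textsc{Dominated}}}
\newcommand{\NE}{\textup{\textsc{Non-Emptiness}}}
\newcommand{\EC}{\textup{\textsc{E-Core}}}
\newcommand{\AC}{\textup{\textsc{A-Core}}}

\title{The Core of Concurrent Mean-Payoff Games:\\ An Exact Characterisation and the Complexity for Every Number of Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The core of a concurrent mean-payoff game consists of the strategy profiles on which no coalition can be sure to improve. Gutierrez, Lin, Najib, Steeples and Wooldridge proposed a polyhedral condition for its non-emptiness under finite-memory strategies and classified the problem as $\Sig3$-complete. We show that their condition is not sufficient under finite memory, and give an exact characterisation, with polynomial witnesses, for both finite-memory and unrestricted strategies. We then determine the complexity for every number of players and for three standard encodings. Non-emptiness is in $\Ptime$ for two players and $\NP$-complete for each fixed number of players from three on. With unboundedly many players it is $\NP$-complete for transition tables with state-independent actions, $\Sig3$-complete with state-dependent actions, and $\Sig5$-complete for symbolic transitions. The same bounds hold for finding a core outcome that satisfies a GR(1) specification, except that two players then need time $|\G|^{\Theta(\log|\G|)}$, assuming the exponential time hypothesis. Along the way we prove that mean-payoff and energy games are $\coNP$-complete already in dimension two.
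\end{abstract}

\section{Introduction}

\emph{Concurrent games} describe systems in which several agents act simultaneously, round after round. When the agents care about quantities such as throughput or cost, one attaches weights to the states and lets each agent maximise its long-run average, or \emph{mean payoff}~\cite{EM79,ZP96}. If binding agreements are possible, the natural stable outcomes are those in the \emph{core}~\cite{Aum61,GKK23}: no coalition can guarantee a strict gain to all its members. \emph{Rational verification} asks whether such outcomes exist, and which temporal properties they have.

Gutierrez, Lin, Najib, Steeples and Wooldridge~\cite{GLN24} studied these questions for finite-memory strategies. They give a polyhedral condition for the core to be non-empty and derive polynomial witnesses from it. They conclude that non-emptiness is $\Sig3$-complete, as is the existence of a core outcome satisfying a GR(1) specification. Three issues remain. First, the condition overlooks payoffs that finite memory can approach but not attain, and for this reason it is not sufficient (Example~\ref{ex:memory}). Second, the hardness proof needs unboundedly many players, so the complexity for two or three agents is undetermined. Third, no encoding of the transition function is fixed, and the answer turns out to depend on it.

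This paper resolves all three. We first characterise the core exactly, for finite-memory and for unrestricted strategies, and in the presence of a temporal specification (Theorem~\ref{thm:char}). We then obtain the following classification for both strategy classes (see also Figure~\ref{fig:summary}).
\begin{itemize}
\item For two players, non-emptiness is in $\Ptime$. With a GR(1) specification the problem takes time $|\G|^{O(\log|\G|)}$, which is optimal under the exponential time hypothesis (ETH).
\item For each fixed number $n\ge3$ of players, both problems are $\NP$-complete. They remain in $\NP$ for any number of players if the arena is as defined in~\cite{GLN24} and is given by its transition table. This lowers the bound $\Sig3$ by two levels.
\item Both problems are $\Sig3$-complete for tables with state-dependent actions, and $\Sig5$-complete for symbolic transitions.
\end{itemize}
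The three-player lower bound rests on a result of independent interest: two-dimensional mean-payoff and energy games are $\coNP$-hard (Corollary~\ref{cor:twodim}).

\paragraph{Related Work.}
The core of concurrent games is developed in~\cite{GKK23}, and the memoryless mean-payoff case in~\cite{SGW21}. The closest work is~\cite{GLN24}. Its bounds $\Sig2$, $\Sig3$, $\Pii3$ and $\PSPACE$ for the problems treated here are correct for tables with state-dependent actions. For these entries we contribute proofs that avoid the faulty condition and cover unrestricted strategies. Najib~\cite{Naj26} treats coalitional guarantees, including deviations from a fixed payoff vector, in an extension of ATL$^*$.

Multi-dimensional mean-payoff and energy games are $\coNP$-complete~\cite{CDHR10,VCD15}, by a reduction that uses a dimension for each literal. In fixed dimension they are solvable in pseudo-polynomial time~\cite{CV13,JLS15}, and we know of no earlier $\coNP$ lower bound. Our certificates build on the hyperplane technique of Chatterjee and Velner~\cite{CV13}, on Blackwell's approachability argument~\cite{Bla56}, and on the polyhedral analysis of Brenguier and Raskin~\cite{BR15}. That the encoding of a concurrent game affects complexity is known for ATL~\cite{LMO08}; see also~\cite[Remark~2.2]{BBMU15}. Our quasi-polynomial bounds adapt ideas from parametric shortest paths~\cite{Gus80,Car83,MS01,GR19}.

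\paragraph{Organisation.}
Section~\ref{sec:prelim} fixes the model and Section~\ref{sec:char} characterises the core. Section~\ref{sec:decision} classifies the decision problems, with the longer proofs in the appendix. Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Vectors and Cycles.}
The relations $x\ge y$ and $x>y$ hold between vectors if they hold in every coordinate. For $C\subseteq\{1,\dots,n\}$, let $\Delta_C$ be the set of probability vectors in $\R^n$ supported in $C$. A \emph{cycle} $\gamma$ in a vertex-weighted graph is a closed walk of positive length $|\gamma|$, not necessarily simple. Its total weight is $w(\gamma)$, and $\avg(\gamma)=w(\gamma)/|\gamma|$. We often use \emph{cycle decomposition}: a finite path in a graph with $k$ vertices splits into simple cycles and fewer than $k$ further edges.

\paragraph{Temporal Logics.}
LTL has its usual semantics. A GR(1) formula has the form $\bigwedge_l\GF\psi_l\to\bigwedge_r\GF\theta_r$, where the $\psi_l$ and $\theta_r$ are propositional.

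\paragraph{Multi-Player Games.}
A \emph{game} $\G$ has players $N=\{1,\dots,n\}$ and a finite set $\St$ of states, labelled by atomic propositions, with an initial state $\sinit$. At state $s$, player $i$ has a finite non-empty set $\Ac_i(s)$ of actions, and an action profile $a$ leads to the state $\tr(s,a)$. The weights $w\colon\St\to\mathbb Z^n$ are written in binary, and $W\ge1$ bounds their absolute values. The \emph{graph} of $\G$ has the edges $(s,\tr(s,a))$, and a \emph{play} is an infinite path $s^0s^1\cdots$ from $\sinit$. It pays player $i$ the amount $\pay_i=\liminf_k\frac1k\sum_{t<k}w_i(s^t)$. For a joint action $a_C$ of $C\subseteq N$, let $\Post(s,a_C)$ be the set of states $\tr(s,a)$ with $a$ extending $a_C$.

A \emph{strategy} maps each finite sequence of states, including the current state, to an available action. It is \emph{finite-memory} if a finite transducer computes it. Every play is induced by some strategy profile. The plays induced by finite-memory profiles are exactly the ultimately periodic ones.

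\paragraph{Encodings.}
In all three encodings below, the states, weights and action sets are listed, and $|\G|$ is the length of the input.
\begin{itemize}
\item \emph{Uniform table}: $\Ac_i(s)$ does not depend on $s$, and $\tr$ is listed in full.
\item \emph{Local table}: $\Ac_i(s)$ may depend on $s$, and $\tr$ is listed on all available profiles. This includes \emph{turn-based} games, where at most one player has a choice at each state.
\item \emph{Symbolic}: $\tr$ is given by a Boolean circuit.
\end{itemize}
For fixed $n$ the three are polynomially equivalent. The arenas of~\cite{GLN24} have state-independent actions, whereas the turn-based games in its hardness proofs have small tables only in the local encoding.

\paragraph{Solution Concept.}
A non-empty coalition $C$ \emph{dominates} $x\in\R^n$ if it has a joint strategy such that, against all strategies of the other players, $\pay_i>x_i$ for all $i\in C$. A profile is in the \emph{core} if no coalition dominates its payoff vector. In the \emph{finite-memory core}, all strategies in this definition are finite-memory. In the \emph{unrestricted core} they are arbitrary.

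\begin{example}\label{ex:memory}
Take two players and states $l,m,r$ with weights $(3,-1)$, $(0,0)$, $(-1,3)$, starting at $m$. In each round both players name a state. If both name $l$ and the current state is not $r$, the play goes to $l$, and symmetrically for $r$. Otherwise it goes to $m$. Each player can force $m^\omega$, so each can secure $0$ and no more.

An ultimately periodic play that eventually avoids $m$ pays $-1$ to some player, who can deviate. Any other ultimately periodic play has a payoff $x$ with $x_1+x_2<2$. If $x\ge0$, then $x$ lies strictly below a point of the segment from $(3,-1)$ to $(-1,3)$, so a suitable cycle $l^amr^bm$ is better for both players. Hence the finite-memory core is empty. Yet the vector $(1,1)$ meets the condition of~\cite[Section~3]{GLN24}, with the half-spaces $x_1\le0$, $x_2\le0$ and $x_1+x_2\le2$. It is the payoff of $m\,l\,m\,r\,m\,l^2\,m\,r^2\cdots$, an outcome of the unrestricted core.

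Now allow the players to move directly between $l$ and $r$ when they agree. The closed set of payoffs that each coalition can enforce is unchanged, but $m(lr)^\omega$ becomes an outcome of the finite-memory core. So no condition on those sets alone can characterise finite-memory non-emptiness.
\end{example}

\paragraph{Zero-Sum Games.}
In a finite turn-based zero-sum mean-payoff game with real weights, both Max and Min have positional strategies that are optimal from every vertex~\cite{EM79}. For any threshold $c$ this gives an alternative. Either Max has a positional strategy under which all cycles have mean greater than $c$, or Min has a positional strategy that keeps the play in some non-empty set, within which all cycles under that strategy have mean at most $c$.

For integer weights, values and optimal strategies can be computed in pseudo-polynomial time~\cite{ZP96}. By a recent result of OpenAI they can be computed in polynomial time; see~\cite[Theorem~1]{Com26} for a proof. We use this last result only for the two-player upper bounds. Without it, those bounds hold relative to an oracle for mean-payoff games.

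\section{Characterising the core}\label{sec:char}

We describe separately which vectors are undominated and which are attainable. Memory matters only for the second question.

\paragraph{Barriers.}
Let $K=|\St|\,W$. Let $\Lambda$ be the set of pairs $(\lambda,c)\in\Delta_N\times\R$ that are the unique solution of some system of $n+1$ linear equations with integer coefficients of absolute value at most $K$. Then $|\Lambda|\le(2K+1)^{(n+1)(n+2)}$, and by Cramer's rule each element has polynomial bit size. Let $\Lambda_C$ consist of the pairs with $\lambda\in\Delta_C$.

\begin{definition}
A \emph{$C$-barrier} is a directed graph $D$ on a set $T\subseteq\St$ with two properties.
\begin{enumerate}
\item[(B1)] For all $s\in T$ and all joint actions $a_C$ at $s$, the set $\Post(s,a_C)$ contains a $D$-successor of $s$.
\item[(B2)] Each strongly connected component of $D$ that contains a cycle has a \emph{label} $(\lambda,c)\in\Lambda_C$, and $\lambda\cdot\avg(\gamma)\le c$ for all cycles $\gamma$ in that component.
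\end{enumerate}
The barrier \emph{protects} $x$ if $\lambda\cdot x\ge c$ for all its labels.
\end{definition}

A barrier is a graph on states. It therefore has polynomial size even when $C$ has exponentially many joint actions.

\begin{theorem}\label{thm:barrier}
Under either strategy class, $C$ fails to dominate $x\in\R^n$ if and only if some $C$-barrier containing $\sinit$ protects $x$.
\end{theorem}

\begin{proof}
Suppose such a barrier exists, and fix a strategy of $C$. The other players can compute its next action from the history, using finite memory if the strategy does. By (B1) they can keep the play on $D$. The play eventually stays in one component, say with label $(\lambda,c)$. By (B2) and cycle decomposition, $\lambda\cdot\pay\le c\le\lambda\cdot x$. So $\pay_i\le x_i$ for some $i\in C$. This direction does not use that the labels lie in $\Lambda$.

For the converse, we grow a barrier protecting $x$, starting from $T=\varnothing$. Write $R=\St\setminus T$, and call $a_C$ \emph{safe} at $s\in R$ if $\Post(s,a_C)\subseteq R$. If every state in $R$ has a safe action, consider the turn-based game on $R$ in which Max picks a safe action and Min picks a state in $\Post(s,a_C)$. Apply the following steps as long as possible.
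\begin{enumerate}
\item If $s\in R$ has no safe action, add $s$, with edges to all of $T$.
\item Otherwise, look for a pair $(\lambda,c)\in\Lambda_C$ with $\lambda\cdot x\ge c$, and a positional strategy of Min that keeps the play in a non-empty set $T'\subseteq R$ with $\lambda\cdot\avg(\gamma)\le c$ on all cycles. Add $T'$, the edges of this strategy, and all edges from $T'$ to $T$. Label the new components $(\lambda,c)$.
\end{enumerate}
Both steps preserve (B1) and (B2). Suppose that $\sinit\in R$ at the end. We construct a finite-memory strategy with which $C$ beats $x$ against all counter-strategies.

We claim that for every $\lambda\in\Delta_C$, Max has a positional strategy under which all cycles satisfy $\lambda\cdot\avg(\gamma)>\lambda\cdot x$. If not, Min has a strategy as in step~2 for the pair $(\lambda,\lambda\cdot x)$, which need not lie in $\Lambda$. Consider the polyhedron
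\[
\{(\lambda',c):\lambda'\in\Delta_C,\ \lambda'\cdot w(\gamma)\le c\,|\gamma|\text{ for all simple cycles $\gamma$ of this strategy in $T'$}\}.
\]
There is at least one such cycle, so the function $c-\lambda'\cdot x$ attains its minimum at a vertex. The minimum is at most $0$, and every vertex lies in $\Lambda_C$. Thus step~2 still applies, a contradiction.

For a positional strategy $\mu$ of Max, let $g_\mu(\lambda)$ be the minimum of $\lambda\cdot(\avg(\gamma)-x)$ over its simple cycles. The function $\max_\mu g_\mu$ is continuous and positive on $\Delta_C$, so it is at least $2\varepsilon$ for some $\varepsilon>0$. Fix a rational $y$ with $x_i<y_i\le x_i+\varepsilon$ for all $i$. From now on, restrict vectors to the coordinates in $C$. By cycle decomposition there is an integer $L$ with the following property. For every $\lambda$, some positional $\mu_\lambda$ guarantees $\lambda\cdot b\ge1$, where $b$ is the sum of $w(s)-y$ over any $L$ consecutive rounds played by $\mu_\lambda$. Let $\beta$ bound the Euclidean norm of all such sums $b$.

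The coalition plays in blocks of $L$ rounds and keeps a \emph{debt} vector $d\ge0$, initially $0$. In each block it follows $\mu_\lambda$ for $\lambda=d/\|d\|_1$, with $\lambda$ arbitrary if $d=0$. It then replaces $d$ by the coordinatewise maximum $d'=\max(d-b,0)$. We have
\[
\|d'\|_2^2\le\|d-b\|_2^2\le\|d\|_2^2-2\|d\|_1+\beta^2 .
\]
So the norm can grow only when $\|d\|_1<\beta^2/2$, and $\|d\|_2\le\beta^2/2+\beta$ always holds. Since $d$ lies in a fixed lattice, the strategy is finite-memory. The sum of all the vectors $b$ so far is at least $-d$. Hence $\pay_i\ge y_i>x_i$ for all $i\in C$.
\end{proof}

In particular, domination does not depend on the strategy class, as one expects from~\cite{VCD15,Naj26}. Let $\U$ be the set of vectors that no coalition dominates. Choosing one barrier for each coalition gives the following.

\begin{corollary}\label{cor:U}
The set $\U$ is a finite union of polyhedra, each defined by inequalities $\lambda\cdot x\ge c$ with $(\lambda,c)\in\Lambda$. In particular, $\U$ is closed and upward closed.
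\end{corollary}

\paragraph{Flowers.}
We represent a specification $\varphi$ by a weighted graph $H$ with vertex set $V$ and a family $\mathcal F$ of subsets of $V$. A path from the initial vertex is \emph{accepted} if the set of vertices that it visits infinitely often lies in $\mathcal F$. If $\varphi$ is a GR(1) formula or the negation of one, $H$ is the graph of $\G$, and membership in $\mathcal F$ takes polynomial time. For LTL, $H$ is the product of that graph with a B\"uchi automaton having $2^{O(|\varphi|)}$ states~\cite{VW94}. In both cases the plays satisfying $\varphi$ are the projections of accepted paths, and ultimately periodic such plays come from ultimately periodic accepted paths.

\begin{definition}
A \emph{flower} is a list $\gamma_0,\dots,\gamma_m$ of cycles of $H$, with $m\le n+1$ and each of length at most $|V|^2$. The cycle $\gamma_0$ must be reachable and share a vertex with every $\gamma_j$, and the set of all vertices on these cycles must lie in $\mathcal F$.
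\end{definition}

\begin{theorem}\label{thm:char}
Some profile in the unrestricted core satisfies $\varphi$ if and only if there are a flower $\gamma_0,\dots,\gamma_m$ and coefficients $\alpha_j\ge0$ with $\sum_j\alpha_j=1$ such that
\[
x=\sum_{j=0}^m\alpha_j\,\avg(\gamma_j)\in\U .
\]
The same holds for the finite-memory core, with the requirement that $\alpha_j>0$ for all $j$. In both cases the $\alpha_j$ can be chosen rational, with bit size polynomial in $|\G|$ and $\log|V|$, and $x$ is the limit of the average weights along an outcome of the core that satisfies $\varphi$.
\end{theorem}

\begin{proof}
Suppose a core profile satisfies $\varphi$, and take a corresponding accepted path. The edges that it uses infinitely often form a strongly connected graph $F$. Let $\gamma_0$ be a cycle in $F$ of length at most $|V|^2$ that visits all vertices of $F$.

In the unrestricted case, let $x$ be a limit point of the average weights. Then $x\ge\pay$, so $x\in\U$. By cycle decomposition and Carath\'eodory's theorem, $x$ is a convex combination of the means of at most $n+1$ simple cycles of $F$. Take these as $\gamma_1,\dots,\gamma_m$, and put $\alpha_0=0$.

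In the finite-memory case, the path ends by repeating a cycle $\gamma$ with edge set $F$, and we put $x=\avg(\gamma)$. For large $k$, the edge counts of $\gamma^k$ strictly exceed those of $\gamma_0$. The difference is a circulation, so it decomposes into simple cycles of $F$. Hence $x=\alpha_0\avg(\gamma_0)+(1-\alpha_0)y$, where $0<\alpha_0<1$ and $y$ is a convex combination of their means. Apply Carath\'eodory's theorem to $y$ and discard the cycles with coefficient zero.

Next we make the coefficients small. Take a polyhedron $Q\subseteq\U$ from Corollary~\ref{cor:U} that contains $x$. The probability vectors $\alpha$ with $\sum_j\alpha_j\avg(\gamma_j)\in Q$ form a non-empty polytope in dimension at most $n+2$. Each defining inequality has polynomial size, so each vertex does too, however many inequalities there are. For each $j$ choose a vertex maximising $\alpha_j$, and average these $m+1$ vertices. The result has polynomial size, and it is positive if some point of the polytope is.

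Conversely, take a flower and rational coefficients as in the statement. If all $\alpha_j$ are positive, choose $k$ such that all $k\alpha_j/|\gamma_j|$ are integers. Splicing that many copies of each $\gamma_j$ gives a single cycle with mean $x$. Reaching and repeating it gives an ultimately periodic accepted path. In general, play in phases, with phase $k$ using $1+\lfloor k\alpha_j/|\gamma_j|\rfloor$ copies of $\gamma_j$. This phase has length $k+O(1)$ and weight $kx+O(1)$, so the averages converge to $x$. The path is again accepted. As $x\in\U$, any profile of the relevant class that induces the play is in the core.
\end{proof}

Taking $\varphi=\top$ characterises non-emptiness, and shows that a non-empty core of either kind has a payoff vector of polynomial size.

\section{Decision problems}\label{sec:decision}

We consider the following problems from~\cite{GLN24}. Unless stated otherwise, every result holds for both strategy classes.

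\begin{quote}
\emph{Given}: Game $\G$, and a vector $x\in\mathbb Q^n$ or a formula $\varphi$ where needed.\\
\Dom: Does some coalition dominate $x$?\\
\NE: Is the core non-empty?\\
\EC: Does some profile in the core satisfy $\varphi$?\\
\AC: Does every profile in the core satisfy $\varphi$?
\end{quote}

\NE{} is \EC{} for $\top$, and it is the complement of \AC{} for $\bot$. Also, \AC{} for $\varphi$ is the complement of \EC{} for $\neg\varphi$. So it suffices to prove lower bounds for \NE, and upper bounds for \EC{} with GR(1) formulae and their negations.

\begin{lemma}\label{lem:upper}
\Dom{} is in $\coNP$ for uniform tables and for fixed $n$, in $\Sig2$ for local tables, and in $\Sig4$ for symbolic games. For GR(1) formulae and their negations, \EC{} is in $\NP$, $\Sig3$ and $\Sig5$, respectively.
\end{lemma}

\begin{proof}
To show that a given $C$ does not dominate $x$, guess a barrier. Condition (B2) is a maximum cycle mean computation~\cite{Kar78}. Condition (B1) takes polynomial time for tables. For symbolic games it has the form $\forall s\,\forall a_C\,\exists a_{-C}$, so it is in $\Pii2$. Non-domination by $C$ is therefore in $\NP$ for tables and in $\Sig3$ for symbolic games. Quantifying over $C$ puts \Dom{} in $\Sig2$ and $\Sig4$.

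In a uniform table, at most $\log_2|\G|$ players are \emph{active}, meaning that they have more than one action. Suppose $C$ dominates $x$. If $C$ has active members, they dominate $x$ by themselves. Otherwise each member of $C$ dominates $x$ alone. So only $|\G|+n$ coalitions need checking, and barriers for all of them can be guessed at once. Thus membership in $\U$ is in $\NP$. For fixed $n$ there are only $2^n$ coalitions, and the same conclusion holds.

For \EC, apply Theorem~\ref{thm:char}. Guess a flower, a path to it, action profiles witnessing their edges, and the coefficients. Then check that $x\in\U$.
\end{proof}

\paragraph{Three Players.}
The next lemma reads a whole truth assignment from one real parameter. It uses iterated folding, a familiar device for producing exponentially many linear pieces (see, e.g.,~\cite{Tel16}).

\begin{lemma}\label{lem:fold}
From a CNF formula $\Phi$ one can build in polynomial time a turn-based game between Max and Min, with weights in $\mathbb Z^2$, such that the following hold. If $\Phi$ is unsatisfiable, Max has a finite-memory strategy that makes both mean payoffs positive. If $\Phi$ is satisfiable, Min has a positional strategy that makes one of them negative.
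\end{lemma}

\begin{proof}
Let the variables be $b_1,\dots,b_m$, and let $M=2^{m+1}$. A \emph{round} starts at a root $\rho$ of weight $(0,0)$, where Max picks a clause. At the clause state, which has weight $(1,1)$, Min picks one of its literals. The literal $b_j$ leads to the state $(j,-)$, and $\neg b_j$ leads to $(j,+)$. For $1\le j<m$:
\begin{itemize}
\item the state $(j+1,+)$ belongs to Max and has weight $-2^{m-j+1}(1,1)$;
\item the state $(j+1,-)$ belongs to Min and has weight $2^{m-j+1}(1,1)$;
\item from either of them, the owner moves to $(j,+)$ or to $(j,-)$.
\end{itemize}
Finally, $(1,\pm)$ has weight $\pm(M,-M)$ and returns to $\rho$.

For a probability vector $\lambda\in\R^2$, define
\[
d_1=M(\lambda_1-\lambda_2),\qquad d_{j+1}=|d_j|-2^{m-j+1}.
\]
Consider one round as a finite game with total payoff $\lambda\cdot w$. By induction on $j$, its value from $(j,\pm)$ is $\pm d_j$. So its value $f(\lambda)$ from $\rho$ is the maximum over clauses of the minimum over their literals, where $b_j$ counts as $1-d_j$ and $\neg b_j$ as $1+d_j$.

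Suppose $\Phi$ has a satisfying assignment. Let $e_j=1$ if it makes $b_j$ true, and $e_j=-1$ otherwise. Set $d_m=2e_m$ and $d_j=e_j(d_{j+1}+2^{m-j+1})$. Downward induction gives $2\le e_jd_j\le2^{m-j+2}-2$. In particular $|d_1|\le M$, so these numbers arise from some $\lambda$. Every true literal counts as at most $-1$, whence $f(\lambda)\le-1$. By playing optimally for $\lambda$, Min lowers the accumulated $\lambda\cdot w$ by at least $1$ in every round. Rounds have at most $m+2$ states, so some mean payoff is negative.

Suppose $\Phi$ is unsatisfiable. Given $\lambda$, make $b_j$ true exactly when $d_j>0$. Some clause is falsified, and each of its literals counts as at least $1$. Thus $f(\lambda)\ge1$ for every $\lambda$. View the game as a three-player game in which player~1 is Max, player~3 is Min, and the two weights belong to players $1$ and $2$. Suppose a non-empty $\{1,2\}$-barrier protects $0$, and take a bottom component of it. By (B1) the component contains a cycle, so it has a label $(\lambda,c)$ with $c\le0$. Min can keep the play inside the component, which holds the mean of $\lambda\cdot w$ to at most $0$. But Max can gain at least $1$ in every round, a contradiction. By Theorem~\ref{thm:barrier}, $\{1,2\}$ dominates $0$ with finite memory.
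\end{proof}

\begin{corollary}\label{cor:twodim}
In dimension two, with binary weights, the following are $\coNP$-complete: the threshold problem for multi-mean-payoff games with $\liminf$ payoffs, under finite or unrestricted memory, and the unknown initial credit problem for multi-energy games.
\end{corollary}

\begin{proof}
Membership is proved in~\cite{VCD15}, and Lemma~\ref{lem:fold} gives hardness for mean payoffs. Now consider energy. If $\Phi$ is unsatisfiable, all reachable cycles in the product of the game with Max's strategy are positive, so a finite credit suffices. If $\Phi$ is satisfiable, the accumulated $\lambda\cdot w$ tends to $-\infty$, so no credit suffices.
\end{proof}

To turn domination into emptiness, we use a cycle of majorities, as in the empty-core example of~\cite{GLN24}. Let $\A$ and $\Off$ be games on disjoint state sets, with the same players, who include $1,2,3$. Assume that $w_3=-2$ throughout $\A$, that $w_1=w_2=w_3=0$ throughout $\Off$, and that only player~3 has choices in $\Off$. The game $\G(\A,\Off)$ has four further states $\sinit,p,q,b$:
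\begin{itemize}
\item at $\sinit$, player 1 moves to $p$ or $q$;
\item at $p$, player 2 moves to the initial state of $\A$ or to $b$;
\item at $q$, player 3 moves to the initial state of $\Off$ or to $b$.
\end{itemize}
The state $b$ is a sink with $w_1(b)=w_3(b)=-1$, and $w_2(b)$ exceeds all weights of player~2 in $\A$. All other new weights are $0$.

\begin{lemma}\label{lem:frame}
Every outcome of the core of $\G(\A,\Off)$ enters $\Off$. If $x$ is the payoff of a play in $\Off$, then $C$ dominates $x$ if and only if $1,2\in C$, $3\notin C$, and $C$ dominates $x$ in $\A$.
\end{lemma}

\begin{proof}
Players 2 and 3 can force $b$, which both prefer to every play in $\A$. Players 1 and 3 can force $\Off$, which both prefer to $b$. This proves the first claim.

Let $C$ dominate $x$. By Theorem~\ref{thm:barrier} we may allow unrestricted strategies. Player 3 never gets more than $x_3=0$, so $3\notin C$. If $1\notin C$, players 1 and 3 can force a play with payoff $x$. So $1\in C$. If $2\notin C$, players 2 and 3 can force $b$, which is worse for player~1. So $2\in C$. Finally, players 1 and 2 can force $\A$, and they must do so, since player~1 gets at most $0$ elsewhere.
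\end{proof}

\begin{theorem}\label{thm:three}
For each fixed $n\ge3$, and for uniform tables with any number of players, \NE{} and \EC{} with GR(1) specifications are $\NP$-complete. \Dom{} and \AC{} with GR(1) specifications are $\coNP$-complete. Hardness holds for turn-based games with three players.
\end{theorem}

\begin{proof}
The upper bounds are in Lemma~\ref{lem:upper}. Let $\A$ be the three-player game from the proof of Lemma~\ref{lem:fold}, with $w_3=-2$, and let $\Off$ be a single sink of weight $0$. By Lemmas~\ref{lem:fold} and~\ref{lem:frame}, the core of $\G(\A,\Off)$ is non-empty if and only if $0\in\U$, which holds if and only if $\Phi$ is satisfiable. Extra players with one action and weight $0$ do not affect the argument.
\end{proof}

\paragraph{Many Players.}
With local tables, the choice of a coalition adds two quantifiers. With symbolic transitions, condition (B1) adds two more. None of them can be saved.

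\begin{theorem}\label{thm:many}
For symbolic games, \Dom{} is $\Sig4$-complete and \NE{} is $\Sig5$-complete. With GR(1) specifications, \EC{} is $\Sig5$-complete and \AC{} is $\Pii5$-complete. For local tables, and already for turn-based games, the four problems are complete for $\Sig2$, $\Sig3$, $\Sig3$ and $\Pii3$. All lower bounds hold with unary weights.
\end{theorem}

One reduction, given in Appendix~\ref{app:many}, covers both encodings.

\paragraph{Two Players.}
Here the undominated attainable payoffs lie on a curve, which can have superpolynomially many pieces. To decide non-emptiness it is enough to inspect linearly many of them. With a specification, a quasi-polynomial search is unavoidable.

\begin{theorem}\label{thm:two}
For two players, the unrestricted core is always non-empty. \Dom, and \NE{} of the finite-memory core, are in $\Ptime$. With GR(1) specifications, \EC{} and \AC{} are solvable in time $|\G|^{O(\log|\G|)}$.
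\end{theorem}

\begin{theorem}\label{thm:eth}
Unless ETH fails, neither \EC{} nor \AC{} with GR(1) specifications is solvable in time $|\G|^{o(\log|\G|)}$. This holds for turn-based games with two players and a fixed specification.
\end{theorem}

The proofs are in Appendices~\ref{app:two} and~\ref{app:eth}. The first assertion of Theorem~\ref{thm:two} is the classical two-player argument (cf.~\cite{SGW21,GKK23}).

The binary weights in Theorems~\ref{thm:three} and~\ref{thm:eth} are needed. The following bound, proved in Appendix~\ref{app:unary}, carries the pseudo-polynomial algorithms of~\cite{CV13,BR15} over to the core.

\begin{proposition}\label{prop:unary}
For tables, \NE, and \EC{} and \AC{} with GR(1) specifications, are solvable in time $(|\G|W)^{O(n^3)}$ times a polynomial in $|\varphi|$. In particular, they are in $\Ptime$ for fixed $n$ and unary weights.
\end{proposition}

\paragraph{LTL Specifications.}
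For full LTL, the distinctions above disappear.

\begin{theorem}\label{thm:ltl}
With LTL specifications, \EC{} and \AC{} are $\PSPACE$-complete, in every encoding and for every number of players.
\end{theorem}

\begin{proof}
Use Theorem~\ref{thm:char}. Vertices of $H$ fit in polynomial space. Guess a base vertex for each cycle of the flower. Then guess the cycles edge by edge, recording only their lengths and total weights. Check that $\gamma_0$ is reachable, that it passes through all base vertices, and that some cycle visits an accepting vertex. Finally, guess the coefficients and test $x\in\U$ by Lemma~\ref{lem:upper}. Savitch's theorem gives the upper bound. As noted in~\cite{GLN24}, zero weights turn the problems into LTL model checking, which is $\PSPACE$-hard~\cite{SC85}.
\end{proof}

\begin{figure}[t]
\centering\small
\begin{tabular}{lcccc}
\toprule
Games & \Dom & \NE & \EC, GR(1) & \AC, GR(1)\\
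\midrule
Two players & $\Ptime$ & $\Ptime$ & $|\G|^{\Theta(\log|\G|)}$ & $|\G|^{\Theta(\log|\G|)}$\\
Fixed $n\ge3$ & $\coNP$-c & $\NP$-c & $\NP$-c & $\coNP$-c\\
Uniform tables & $\coNP$-c & $\NP$-c & $\NP$-c & $\coNP$-c\\
Local tables & $\Sig2$-c & $\Sig3$-c & $\Sig3$-c & $\Pii3$-c\\
Symbolic & $\Sig4$-c & $\Sig5$-c & $\Sig5$-c & $\Pii5$-c\\
\bottomrule
\end{tabular}
\caption{Complexity under both finite-memory and unrestricted strategies (Theorems~\ref{thm:three}--\ref{thm:eth}). The suffix ``-c'' means complete, and the lower bounds in the first row assume ETH. The fourth row matches the finite-memory bounds stated in~\cite{GLN24}.}
\label{fig:summary}
\end{figure}

\section{Concluding remarks}\label{sec:concl}

Memory changes the core in one place only: it decides whether the coefficients in Theorem~\ref{thm:char} may vanish. This can make the core empty, but it changes no entry of Figure~\ref{fig:summary}. The number of players and the encoding matter far more. Non-emptiness becomes intractable at three players, and it reaches the fifth level of the polynomial hierarchy when transitions are symbolic.

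We have not classified membership of a given profile in the core, where the encoding of the strategies also plays a role. Nor have we settled the conjecture of~\cite{GLN24} that some form of quasi-concavity governs non-emptiness. Our results do constrain it. By Example~\ref{ex:memory}, an exact criterion for finite memory must look beyond the closed sets of enforceable payoffs. By Theorem~\ref{thm:three}, any exact criterion is $\NP$-hard to test, even for three players.

\appendix
\section{Appendix: Proofs}

\subsection{Proof of Theorem~\ref{thm:many}}\label{app:many}

The upper bounds are in Lemma~\ref{lem:upper}. For hardness, consider a formula
\[
\Psi=\exists X_1\,\forall X_2\,\exists X_3\ \psi
\]
with non-empty blocks of variables $X_1,X_2,X_3$. In the turn-based case, $\psi$ is in CNF. In the symbolic case, $\psi=\forall X_4\,\exists X_5\,\chi$ with $\chi$ propositional. Deciding $\Psi$ is $\Sig3$-complete and $\Sig5$-complete, respectively~\cite{Pap94}. We build a game $\G(\A,\Off)$ in which the payoff encodes $X_1$, the deviating coalition encodes $X_2$, and the response to it encodes $X_3$.

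\paragraph{Players.}
Let $L_k$ be the set of literals over $X_k$, and let $L=L_1\cup L_2\cup L_3$. The players are $1,2,3$ and the elements of $L$. In the symbolic case there is also an \emph{announcer} for each variable of $X_1,\dots,X_4$, and a \emph{responder} for each variable of $X_5$. Let $N^+$ consist of $1$, $2$, the literals and the announcers.

\paragraph{The game $\Off$.}
Player 3 runs cyclically through the variables of $X_1$, choosing one of two literal states for each. The state of $\ell$ pays $|X_1|$ to player $\ell$, and all other weights are $0$. Every payoff $x$ in $\Off$ is non-negative, vanishes outside $L_1$, and satisfies $x_\ell+x_{\neg\ell}\le1$. Each assignment $\alpha$ to $X_1$ gives an ultimately periodic play whose payoff $x^\alpha$ is $1$ on the true literals and $0$ elsewhere.

\paragraph{The game $\A$.}
Unless stated otherwise, each state pays $2$ to the players in $N^+$, $-2$ to player~3, and $0$ to the responders. There is a sink $o$ with these weights. For each $i\in\{1\}\cup L_2$ there is a sink $o_i$, where player $i$ gets $0$ instead.

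The game begins with a chain of states, one for each $\ell\in L_1\cup L_3$, at which player $\ell$ may exit to $o_1$. Then player~3 either moves to a root $\rho$ or \emph{challenges} a variable $y\in X_2$. After a challenge, player~1 chooses between $o_y$ and $o_{\neg y}$. From $\rho$, a \emph{test} leads in at most two steps to $o_1$ or to a state $s_\ell$ with $\ell\in L$.
\begin{itemize}
\item For $\ell\in L_1$, the state $s_\ell$ is a sink where player $\ell$ gets $1$.
\item For $\ell\in L_2$, player $\ell$ moves from $s_\ell$ to $o$ or to $o_1$.
\item For $\ell\in L_3$, the state $s_\ell$ pays $2+h$ to $\ell$ and $2-h$ to $\neg\ell$, where $h=6|X_3|$, and returns to $\rho$. Such opposite weights are also used in~\cite{CDHR10,GLN24}.
\end{itemize}

\paragraph{The test.}
For each assignment $\nu$ to $X_1\cup X_2\cup X_3$, we need two properties.
\begin{enumerate}
\item[(T1)] If $\psi(\nu)$ is true, then player 3 and the responders, knowing the other players' actions, can reach $o_1$ or some $s_\ell$ with $\ell$ true under $\nu$.
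\item[(T2)] If $\psi(\nu)$ is false, then player 1 and the announcers can force some $s_\ell$ with $\ell$ false under $\nu$.
\end{enumerate}
In the turn-based case, player 1 picks a clause and then player 3 picks one of its literals. Both properties are immediate.

In the symbolic case the test is one concurrent step. Each announcer and responder picks a truth value. This yields assignments $\nu'$ to $X_1\cup X_2\cup X_3$, $\xi$ to $X_4$ and $\eta$ to $X_5$. Player~3 picks a variable $z\in X_1\cup X_2\cup X_3$. If $\chi(\nu',\xi,\eta)$ holds, the play goes to $o_1$. Otherwise it goes to $s_\ell$, where $\ell$ is the literal over $z$ that is false under $\nu'$. For (T1), if $\nu'\ne\nu$, player~3 picks a variable on which they differ. If $\nu'=\nu$, the responders pick an $\eta$ that satisfies $\chi$. For (T2), the announcers choose $\nu'=\nu$ and a $\xi$ for which no $\eta$ satisfies $\chi$.

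The game has a polynomial encoding of the required kind, and its weights are polynomially bounded. Call $\alpha$ \emph{good} if $\forall X_2\,\exists X_3\,\psi$ holds under $\alpha$.

\paragraph{If $\alpha$ is good, then $x^\alpha\in\U$.}
Otherwise, by Lemma~\ref{lem:frame}, some $C$ with $1\in C$ and $3\notin C$ dominates $x^\alpha$ in $\A$. It contains no responder, since responders always get $0$. It contains $L_1\cup L_3$, since a missing player could exit to $o_1$. It contains no pair $y,\neg y\in L_2$, since player~3 could challenge $y$. So some assignment $\beta$ to $X_2$ makes all literals in $C\cap L_2$ false. Choose an assignment $\zeta$ to $X_3$ with $\psi(\alpha,\beta,\zeta)$ true.

The opponents move to $\rho$ and apply (T1) to $(\alpha,\beta,\zeta)$ at each visit. True literals in $L_2$ lie outside $C$, and these players move to $o_1$. If the play ends in $o_1$, player~1 gains nothing. If it ends in $s_\ell$ with $\ell\in L_1$ true, player $\ell$ gets $1=x^\alpha_\ell$. Otherwise it consists of rounds of at most three states, each ending in a true literal of $L_3$. In each round the $|X_3|$ false literals of $L_3$ together receive at most $6|X_3|-h=0$. So one of them has payoff at most $0$. Every case contradicts domination.

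\paragraph{Otherwise, payoffs are dominated.}
Let $x$ be a payoff in $\Off$, and let $\alpha$ make true every $\ell\in L_1$ with $x_\ell=1$. Such an $\alpha$ exists because $x_\ell+x_{\neg\ell}\le1$. Suppose $\alpha$ is not good, and choose $\beta$ such that $\psi(\alpha,\beta,\zeta)$ is false for all $\zeta$. Let $C$ be $N^+$ without the literals of $L_2$ that $\beta$ makes true.

The coalition never exits the initial chain. It answers a challenge with the sink $o_\ell$ for which $\ell\notin C$, and it moves to $o$ from each $s_\ell$ with $\ell\in C\cap L_2$. It also stores an assignment $\zeta$ to $X_3$, and at $\rho$ it applies (T2) to $(\alpha,\beta,\zeta)$. After a visit to $s_\ell$ with $\ell\in L_3$, it changes $\zeta$ to make $\ell$ true.

Visits to $s_\ell$ and $s_{\neg\ell}$ then alternate, for each $\ell\in L_3$. So a play that returns to $\rho$ forever pays $2$ to all of $C$. The sinks that can be reached also pay $2$ to all of $C$, with one exception. A sink $s_\ell$, with $\ell\in L_1$ false under $\alpha$, pays $1$ to $\ell$, and then $x_\ell<1$. All coordinates of $x$ are at most $1$. Hence $C$ dominates $x$ in $\A$, and so in $\G(\A,\Off)$.

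\paragraph{Conclusion.}
By Lemma~\ref{lem:frame}, either core is non-empty if and only if some $\alpha$ is good, that is, if and only if $\Psi$ is true. Moreover, $x^\alpha$ is dominated exactly when $\exists X_2\,\forall X_3\,\neg\psi$ holds under $\alpha$. Taking $X_1$ to be one unused variable shows that \Dom{} is $\Sig2$-hard and $\Sig4$-hard in the two cases. \qed

\subsection{Proof of Theorem~\ref{thm:two}}\label{app:two}

We need a routine form of the cycle test of Kosaraju and Sullivan~\cite{KS88}.

\begin{lemma}\label{lem:test}
Let a game be given by a table, and a polyhedron $Q$ by a list of rational inequalities. Let $\varphi$ be a GR(1) formula or the negation of one. One can decide in polynomial time whether $\varphi$ is satisfied by (a) a play whose average weights converge to a point of $Q$, and (b) an ultimately periodic play with payoff in $Q$.
\end{lemma}

\begin{proof}
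The formula is a disjunction of polynomially many conditions of the form: eventually stay in $S$, and visit each of $B_1,\dots,B_p$ infinitely often. Fix one of them. For a strongly connected edge set $F$, let $Z(F)$ be the polytope of circulations $z\ge0$ on $F$ with $\sum_e z_e=1$ and $\sum_{(s,t)}z_{(s,t)}w(s)\in Q$. Consider the components $F$ of the subgraph induced by $S$ that are reachable in the game and meet every $B_i$.

By the proof of Theorem~\ref{thm:char}, (a) holds if and only if $Z(F)\ne\varnothing$ for one of them. For (b), discard $F$ if $Z(F)$ is empty. Otherwise, use linear programming to find the edges that are positive at some point of $Z(F)$. If all are, then $Z(F)$ contains a positive rational circulation, and an Euler tour of an integer multiple of it gives the required cycle. If not, delete the other edges, and recurse on the resulting components that meet every $B_i$. A cycle witnessing (b) never loses an edge, and each recursive step deletes one.
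\end{proof}

\paragraph{Domination.}
Let $v_i$ be the value that player $i$ can guarantee alone. It is the value of a zero-sum mean-payoff game in which $i$ moves first in each round, so it is computable in polynomial time. The coalition $\{i\}$ dominates $x$ if and only if $x_i<v_i$.

For each reachable strongly connected component that contains a cycle, let $P_j$ be the convex hull of its cycle means, where $j=1,\dots,k$. Each $P_j$ is a linear image of a circulation polytope, so we can solve linear programs over it. As in the proof of Theorem~\ref{thm:char}, every point of $P_j$ is a payoff, and every payoff lies weakly below a point of some $P_j$. Thus $\{1,2\}$ dominates $x$ if and only if $x<y$ for some $y\in\bigcup_jP_j$. This puts \Dom{} in $\Ptime$.

If both players follow their optimal strategies, the payoff is at least $v$. So the compact set $\{x\in\bigcup_jP_j:x\ge v\}$ is non-empty. A point of it that maximises $x_1+x_2$ lies in $\U$. Hence the unrestricted core is non-empty.

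\paragraph{The frontier.}
Define
\[
f_j(t)=\max_{y\in P_j}\min(y_1-t,\ y_2+t),\qquad f=\max_jf_j,\qquad p(t)=(f(t)+t,\ f(t)-t).
\]
Each $f_j$ is concave and piecewise linear, with slopes in $[-1,1]$. At a breakpoint $t$ of $f_j$, the point $(f_j(t)+t,f_j(t)-t)$ is a vertex of $P_j$, and hence the mean of a simple cycle. The first coordinate of $p$ is non-decreasing and the second is non-increasing. So $I=\{t:p(t)\ge v\}$ is a non-empty compact interval $[t_0,t_1]$, whose endpoints are computable by linear programming. The coalition $\{1,2\}$ dominates $(h+t,h-t)$ exactly when $h<f(t)$. Therefore a point of $\bigcup_jP_j$ is in $\U$ if and only if it lies on the curve $p(I)$.

\paragraph{Finite-memory non-emptiness.}
We sweep $I$, starting at $t=t_0$. Choose $j$ such that $f=f_j$ immediately to the right of $t$, and let $g$ be the affine function with which they agree there. Let $t'$ be the next breakpoint of $f_j$, and let $t''=\inf\{u>t:f(u)>g(u)\}$. Either may be infinite. Put $u=\min(t',t'',t_1)$, so that $f=g$ on $[t,u]$. Apply Lemma~\ref{lem:test}(b) to the segment $p([t,u])$ with $\varphi=\top$. If the test succeeds, accept. Otherwise, reject if $u=t_1$, and continue from $u$ if not. This procedure is clearly correct.

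If $u=t'$, then $p(u)$ is the mean of a reachable simple cycle, so the test succeeds. Hence the sweep continues only when $u=t''$, and there the slope of $f$ strictly increases. On all later segments, therefore, $f>g$ beyond $u$. But $f_j\le g$ everywhere by concavity, so $j$ is never chosen again. There are thus at most $k$ iterations.

Each iteration takes polynomial time. All breakpoints of $f$ and of the $f_i$ have polynomial bit size, as do $t_0$ and $t_1$, because each linear piece is determined by at most two simple-cycle means. So $j$ and $g$ can be found by evaluating the $f_i$ at $t$ and at $t+2^{-\mathrm{poly}(|\G|)}$. Next, $t'=\sup\{u:f_j(u)\ge g(u)\}$ is given by a linear program. Finally, by concavity, $t''$ is the least of the numbers $\min\{u\ge t:f_i(u)\ge g(u)\}$, taken over those $i$ for which $f_i$ exceeds $g$ somewhere to the right of $t$. These too are given by linear programs.

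\paragraph{GR(1) specifications.}
We follow Gusfield's halving argument~\cite{Gus80}. Let $\Pi_\ell(s,s')$ be the convex hull of the weights of the paths with $\ell$ edges from $s$ to $s'$. It is the convex hull of the Minkowski sums $\Pi_{\lfloor\ell/2\rfloor}(s,r)+\Pi_{\lceil\ell/2\rceil}(r,s')$ over $r\in\St$. A planar Minkowski sum has at most as many vertices as its two summands together. So $\Pi_\ell(s,s')$ has at most $(2|\St|)^{\lceil\log_2\ell\rceil}$ vertices, and the recursion computes them.

Each $P_j$ is the convex hull of the polygons $\Pi_\ell(s,s)/\ell$, with $s$ in the component and $\ell\le|\St|$. Hence we can list all segments of $p(I)$ in time $|\G|^{O(\log|\G|)}$. By Theorem~\ref{thm:char}, it remains to apply Lemma~\ref{lem:test} to each segment, using (a) for the unrestricted core and (b) for the finite-memory core. \qed

\subsection{Proof of Theorem~\ref{thm:eth}}\label{app:eth}

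Under ETH, 3-colourability of graphs with $\nu$ vertices cannot be decided in time $2^{o(\nu)}$~\cite{IPZ01}. We reduce it to a game of size $2^{O(\sqrt\nu)}$. Add isolated vertices and split the graph into $m=\lceil\sqrt\nu\,\rceil$ groups of $m$ vertices. Let $q=3^m$ and $B=16q$. A \emph{digit} is an integer in $[1,2q+1]$. The $q$ even digits name the colourings of a group.

The game will read the digit of each group many times, while remembering very little. A cost with one real parameter will force the readings to agree. The use of a running sum for this purpose comes from the lower bounds for parametric shortest paths~\cite{Car83,MS01,GR19}.

\paragraph{A parametric cost.}
A position $t\in\{1,\dots,2^m-1\}$ has \emph{level} $k(t)=k$ if it is an odd multiple of $2^{k-1}$. A \emph{word} $r$ assigns a digit $r_t$ to each position. It is \emph{consistent} if $r_t$ depends only on $k(t)$. Let $\varepsilon=2^{-\kappa m^2}$, for a sufficiently large integer constant $\kappa$. Put $g(t)=2(\varepsilon B)^{k(t)}$ and $g(0)=g(2^m)=0$. For a position $u$ of level $i$, put
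\[
D_u=B^{-i}\bigl(g(u-2^{i-1})-g(u+2^{i-1})\bigr).
\]
Both $u\pm2^{i-1}$ are multiples of $2^i$, so $|D_u|\le\varepsilon^{i+1}B^{O(m)}$. If $k(s)>i$, the following sum telescopes:
\begin{equation}\label{eq:tele}
\sum_{u>s,\ k(u)=i}D_u=B^{-i}g(s).
\end{equation}
For $\tau\in[0,1]$, define
\begin{equation}\label{eq:cost}
\cost_\tau(r)=\sum_t\Bigl(\varepsilon^{k(t)}r_t^2-\tau g(t)\,r_t+D_t\,r_t\sum_{s<t}r_s\Bigr).
\end{equation}

Fix $k$ and digits $d_1,\dots,d_{k-1}$. Put $a=\sum_{i<k}d_iB^{-i}$ and $\theta=B^k(\tau-a)$. We claim that for all words with $r_t=d_{k(t)}$ whenever $k(t)<k$,
\begin{equation}\label{eq:level}
\cost_\tau(r)=c+\varepsilon^k\Bigl(\sum_{k(t)=k}(r_t-\theta)^2+e(r)\Bigr),\qquad|e(r)|\le\tfrac1{10},
\end{equation}
where $c$ does not depend on $r$.

Terms of~\eqref{eq:cost} that involve only levels below $k$ are constant. Fix $s$ with $k(s)\ge k$. By~\eqref{eq:tele}, the terms $D_ur_ur_s$ with $u>s$ and $k(u)<k$ add up to $a\,g(s)\,r_s$. So a position $s$ of level $k$ contributes $\varepsilon^k(r_s^2-2\theta r_s)$. What is left consists of the corresponding contributions from levels above $k$, and the terms $D_ur_ur_s$ with $k(u)\ge k$. These are $2^{O(m)}$ terms, each of absolute value at most $\varepsilon^{k+1}B^{O(m)}$. Since $B^{O(m)}=2^{O(m^2)}$, a large enough $\kappa$ gives~\eqref{eq:level}. Two consequences follow.

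\emph{(i) Every consistent word with even digits $d_1,\dots,d_m$ minimises $\cost_\tau$ for some $\tau\in[0,1]$.} Take $\tau=\sum_id_iB^{-i}$. Let $k$ be the least level at which a competing word differs. Then $|\theta-d_k|\le1/4$. So each changed digit of level $k$ raises the sum in~\eqref{eq:level} by at least $1/2$, while $e$ changes by at most $1/5$.

\emph{(ii) A word with even digits that minimises some $\cost_\tau$ is consistent.} Suppose inductively that it is consistent below level $k$, and let $k(t)=k$. Both $r_t+1$ and $r_t-1$ are digits. By minimality and~\eqref{eq:level}, $1\pm2(r_t-\theta)\ge-1/5$. So $|r_t-\theta|\le3/5$, and at most one even number has this property.

\paragraph{The game.}
In each \emph{round}, player 1 starts at a root $\rho$ of weight $0$, chooses the digits of a word in order, and returns to $\rho$. The state at position $t$ records $t$, $r_t$, $\sum_{s<t}r_s$ and $r_{t^*}$, where $t^*$ is the largest power of two not exceeding $t$. It determines the $t$-th summand $c_t(\tau)$ of~\eqref{eq:cost}. We give it the integer weight $-\varepsilon^{-m}(c_t(0),c_t(1))$. For $\lambda=(1-\tau,\tau)$, a round then has $\lambda$-weight $-\varepsilon^{-m}\cost_\tau(r)$. All rounds have the same length.

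Call the state \emph{bad} if $r_t$ or $r_{t^*}$ is odd, or if the colourings that they name for groups $k(t)$ and $k(t^*)$ leave an edge monochromatic. Every pair of levels $i<k$ is compared, at $t=2^{k-1}+2^{i-1}$. So a consistent word avoids bad states exactly when it names a proper 3-colouring.

Finally, at the initial state player 2 chooses between $\rho$ and a bad sink, whose weights are below all others in both coordinates. Neither player alone dominates the payoff of a play through $\rho$. Indeed, player~2 can send player~1 to the sink, and player~1 can reproduce the play unless player~2 chooses the sink. The game has $2^{O(m)}$ states and weights of $O(m^3)$ bits.

\paragraph{Correctness.}
Let $\varphi$ be $\GF\mathit{bad}\to\GF\bot$, which says that bad states occur finitely often. Suppose the graph is 3-colourable. By (i), some round without bad states maximises $\lambda\cdot w$ for some $\lambda$. No play improves on its mean in both coordinates. Repeating it therefore gives an outcome of both cores that satisfies $\varphi$.

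Conversely, suppose an outcome of either core satisfies $\varphi$. Its payoff lies weakly below a convex combination $y$ of means of rounds without bad states, and $y\in\U$. Let $P$ be the convex hull of the means of all rounds. Then $P$ is disjoint from the open orthant $\{z:z>y\}$. By separation, $y$ maximises some probability vector $\lambda=(1-\tau,\tau)$ over $P$. So some round without bad states minimises $\cost_\tau$. By (ii) it is consistent, and it names a proper 3-colouring.

An algorithm for \EC{} with running time $|\G|^{o(\log|\G|)}$ would thus decide 3-colourability in time $2^{o(m^2)}=2^{o(\nu)}$. For \AC, use the GR(1) formula $\GF\top\to\GF\mathit{bad}$, which is the negation of $\varphi$. \qed

\subsection{Proof of Proposition~\ref{prop:unary}}\label{app:unary}

By Corollary~\ref{cor:U}, $\U$ is a union of closed faces of the arrangement of the hyperplanes $\lambda\cdot x=c$ with $(\lambda,c)\in\Lambda$. There are $|\Lambda|^{O(n)}=(|\G|W)^{O(n^3)}$ faces. We enumerate them, each with a rational point in its relative interior, by inserting the hyperplanes one at a time and using linear programming.

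For each such point and each coalition, run the two-step procedure from the proof of Theorem~\ref{thm:barrier}. Step~2 solves at most $|\Lambda|$ zero-sum games with weights $\lambda\cdot w-c$. After clearing denominators, these weights are bounded by $(|\G|W)^{O(n)}$, so the pseudo-polynomial algorithm of~\cite{ZP96} suffices. This determines which faces lie in $\U$. By Theorem~\ref{thm:char}, it remains to apply Lemma~\ref{lem:test} to the closure of each of them. \qed

\end{document}
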